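\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\uR}{\underline{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Complete extremal K\"ahler metrics]{Uniqueness and non-uniqueness of complete extremal K\"ahler metrics on log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,D)$ be a compact K\"ahler log canonical pair with $D$ reduced. Suppose that $X_{\rm reg}\setminus D$ carries a complete extremal K\"ahler metric of finite energy whose average scalar curvature is the cohomological one. We prove that it minimizes the modified K-energy, and that every finite energy minimizer, a priori neither smooth nor complete, is its pull back by an automorphism. In particular such metrics are unique up to automorphisms. This extends Xu's theorem on Poincar\'e type metrics. We also show that completeness alone does not imply uniqueness: the complement of a divisor in $\mathbb P(6,1,1)$ carries two non-isometric complete extremal metrics in the same K\"ahler class, both of full volume.
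\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\om$ be a K\"ahler metric in complex dimension $n$. We write $dd^c=\sqrt{-1}\partial\bar\partial$, $\Delta=\tr_\om dd^c$ and $R=\tr_\om\Ric_\om$. A real function $h$ is a Killing potential if $\nabla^{1,0}h$ is holomorphic, and $\om$ is extremal if $R$ is a Killing potential. Calabi proposed extremal metrics as the canonical representatives of a K\"ahler class. When the class contains none, Donaldson's conjectural picture \cite{Do} leads to complete extremal metrics on the complement of a divisor $D$. The best understood ones are of Poincar\'e type. Near $D=\{z_n=0\}$ they are quasi-isometric to
\[
\frac{\sqrt{-1}\,dz_n\wedge d\bar z_n}{|z_n|^2\log^2|z_n|}+\sum_{i<n}\sqrt{-1}\,dz_i\wedge d\bar z_i,
\]
and their potentials are $O(\log(-\log|z_n|))$, with bounded derivatives of every positive order.

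On closed manifolds, extremal metrics are unique up to automorphisms by Berman--Berndtsson \cite{BB} and Chen--P\u aun--Zeng \cite{CPZ}. Berman--Darvas--Lu \cite{BDL} showed that a cscK metric is unique even among finite energy minimizers of the K-energy. For Poincar\'e type cscK metrics, Auvray \cite{Au} proved uniqueness when $K_X+D$ is ample. For smooth $D$ with $Aut_0(D)=\{Id\}$, it is due to Xu--Zheng \cite{XZ} in the cscK case and to Xu \cite{Xu} in the extremal case. Xiao \cite{Xi} has since extended the underlying convexity of the K-energy to normal crossing divisors and finite energy potentials. On singular log canonical pairs, Berman--Guenancia \cite{BG} treated K\"ahler--Einstein metrics of negative curvature.

In this paper $(X,\om_X)$ is a connected normal compact K\"ahler space, and $D$ is a reduced divisor, possibly zero, such that $(X,D)$ is log canonical. Denote by $Aut_0^D(X)$ the identity component of the group of automorphisms preserving $D$. Put
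\[
M=X_{\rm reg}\setminus D,\qquad V=\int_X\om_X^n,\qquad \uR=-\frac{2\pi n}{V}\,c_1(K_X+D)\cdot[\om_X]^{n-1}.
\]

\begin{defn}
A K\"ahler metric $\om$ on $M$ is of class $[\om_X]$ if $\om=\om_X+dd^c\vp$ with $\vp\le0$, and $\int_M\om^n=V$. It is admissible if in addition:
\begin{enumerate}
\item $\om$ is complete and $R$ is bounded;
\item $\vp$ has finite energy, that is, $\int_M|\vp|\,\om^n<\infty$;
\item $\int_MR\,\om^n=\uR V$.
\end{enumerate}
\end{defn}

For complete extremal metrics of finite energy the bound on $R$ is automatic (Proposition \ref{iso}). Our uniqueness theorem is the following.

\begin{thm}\label{unique}
Let $\om_1,\om_2$ be admissible extremal metrics of class $[\om_X]$. Then $g^*\om_1=\om_2$ for some $g\in Aut_0^D(X)$.
\end{thm}

Poincar\'e type metrics are admissible by Proposition \ref{volume}. So Theorem \ref{unique} contains the theorem of \cite{Xu}, with no condition on $Aut_0(D)$. It allows both $X$ and $D$ to be singular, and it assumes neither a bound on the Ricci curvature nor a model at infinity. It follows from a stronger statement, in which only one of the two metrics has to be smooth or complete. The modified K-energy $\cM_\xi$ is defined in section 2.3.

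\begin{thm}\label{minimizer}
Let $\om=\om_X+dd^c\vp$ be an admissible extremal metric, let $\xi=\nabla^{1,0}R$, and let $T$ be the compact torus generated by $\im\xi$. Then $\vp$ minimizes $\cM_\xi$ among $T$-invariant $\om_X$-plurisubharmonic functions of finite energy. If $\psi$ is any minimizer, then $\om_X+dd^c\psi=g^*\om$ for some $g\in Aut_0^D(X)$.
\end{thm}

One would like to have uniqueness for all complete extremal metrics of class $[\om_X]$. This is false.

\begin{thm}\label{example}
Let $X=\mathbb P(6,1,1)$ and let $D$ be the zero set of a coordinate of weight one, so that $M=\mathbb C^2$. There are two complete extremal metrics on $M$, of the same class $[\om_X]$, whose average scalar curvatures are $\uR=14$ and $8$. In particular they are not isometric. The first one is admissible.
\end{thm}

The second metric violates both (2) and (3), and $X$ has a quotient singularity on $D$. We do not know whether either condition can be dropped alone, or whether there is such an example with $X$ smooth.

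The proof in \cite{Xu} perturbs an extremal metric by the implicit function theorem. This needs a linear theory at infinity, which we do not have. We use instead that the geodesic from $\vp$ to $\vp+u$ is compactly supported when $u$ is compactly supported and \emph{nonnegative}. It can then be regarded as a geodesic on a closed manifold. Completeness supplies enough such $u$ to approximate any potential together with its K-energy. For a minimizer, we expand the positive current of \cite{BB} to second order at the initial time, on a fixed ball of $M$, and find that the initial velocity is a Killing potential. The equality case of \cite{BB} on closed manifolds was studied in a different way by Li \cite{Li}.

Section 2 collects background material. Section 3 treats the isometry group and section 4 the volume form. In section 5 we prove the minimizing property, and in section 6 we study the equality case. Theorems \ref{unique} and \ref{minimizer} are proved in section 7, and Theorem \ref{example} in section 8.

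\section{Preliminaries}

\subsection{Background data}
A smooth Hermitian metric on $K_X+D$ determines a volume form $\mu$ on $M$. Its Ricci form $\theta$ is smooth on $X$, and $n\int\theta\wedge\om_X^{n-1}=\uR V$. For $\om$ of class $[\om_X]$ we put
\[
F=\log(\om^n/\mu),\qquad\text{so that}\qquad\Delta F=\tr_\om\theta-R.
\]
Fix an $Aut_0^D(X)$-equivariant log resolution $Y\to X$ which is an isomorphism over $M$. We omit pull backs to $Y$ from the notation. Let the sections $s_i$ define the components of $Y\setminus M$. There is a positive combination $\rho\le-1$ of the $\log|s_i|^2$ such that $\om_Y=\om_X+dd^c\rho$ extends from $M$ to a K\"ahler form on $Y$. For large $N$,
\begin{equation}\label{background}
\om_X^n\ge e^{N\rho}\om_Y^n,\qquad \mu\le C\prod|s_i|^{-2}\om_Y^n\le e^{-N\rho}\om_Y^n .
\end{equation}
The bound for $\mu$ is the log canonical condition. When a compact subgroup of $Aut_0^D(X)$ is given, we make all these data invariant by averaging.

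\subsection{Finite energy potentials}
Write $\om_\psi=\om_X+dd^c\psi$. Let $\cE^1$ be the space of finite energy $\om_X$-psh functions, with its distance $d_1$. Let $E$ be the Monge--Amp\`ere energy, whose differential is $\om_\psi^n$. We use the following facts \cite{BEGZ,BBEGZ,BJT,DDL}.

(P1) $\cE^1$ is convex. Mixed Monge--Amp\`ere measures of its elements have mass $V$ and do not charge pluripolar sets. The integrals $\int\psi_0\,\om_{\psi_1}\wedge\dots\wedge\om_{\psi_n}$ are finite and $d_1$-continuous, and monotone convergence in $\cE^1$ implies $d_1$-convergence. Each $\psi\in\cE^1$ has zero Lelong numbers on every resolution, so $e^{-c\psi}\in L^1(Y)$ for all $c>0$. An $\om_X$-psh function bounded below by $-C\log(-\rho)-C$ lies in $\cE^1$.

(P2) A positive measure of mass $V$ equals $\om_v^n$ for some $v\in\cE^1$ if it is at most $C\om_\psi^n$ with $\psi\in\cE^1$, or if its density on $Y$ is in $L\log L$. If the density is in $L^p$ with $p>1$, then $v$ is bounded. If $m\ne0$ has bounded density, then $\om_v^n=e^vm$ has a bounded solution.

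(P3) If $\psi\in\cE^1$ and $v$ is $\om_X$-psh, then $\int_{\{\psi<v\}}\om_v^n\le\int_{\{\psi<v\}}\om_\psi^n$, and $v\le\psi$ when the right side vanishes. Hence for $v\in\cE^1$ the inequality $e^{-\psi}\om_\psi^n\le e^{-v}\om_v^n$ implies $v\le\psi$. If $\om_v^n\ge f\om^n$ for a K\"ahler metric $\om$ on $M$, then $\tr_\om\om_v\ge nf^{1/n}$.

(P4) Let $P$ denote the largest $\om_X$-psh minorant. If $\psi,v\in\cE^1$, then $P(2\psi)$ and $p=P(\min(\psi,v))$ lie in $\cE^1$, and $\om_p^n\le1_{\{p=\psi\}}\om_\psi^n+1_{\{p=v\}}\om_v^n$.

(P5) The quantity $J(v,\psi)=\int(v-\psi)\om_\psi^n-E(v)+E(\psi)$ depends only on $\om_v$ and $\om_\psi$, and is positive unless they coincide. Up to dimensional factors it is symmetric and satisfies the triangle inequality. The group $Aut_0^D(X)$ acts continuously on $\cE^1$, preserving $E$, $J$ and $d_1$.

The geodesic $\vp_t$ from $\vp$ to $\psi$ is the upper envelope of subgeodesics. It is convex in $t$, monotone in its endpoints, and commutes with decreasing limits. Its initial velocity is $w=\inf_{t>0}(\vp_t-\vp)/t\le\psi-\vp$.

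\subsection{Energy functionals}
Let $\xi$ be a holomorphic vector field such that $\im\xi$ generates a compact torus $T\subset Aut_0^D(X)$. Suppose that $\iota_\xi\om_X=\sqrt{-1}\bar\partial h_X$ with $h_X$ real and smooth on $Y$. Let $E^\theta$ and $E_\xi$ be the primitives, vanishing at $0$, of
\[
n\,\theta\wedge\om_\psi^{n-1}\qquad\text{and}\qquad(h_X+\xi(\psi))\,\om_\psi^n .
\]
They extend continuously to the space $\cE^{1,T}$ of invariant potentials, and $E_\xi$ is $d_1$-Lipschitz \cite[\S3]{BJT}. This uses only that $\om_X$ is semipositive and big on $Y$, and that $\pm\theta\le C\om_X$. We normalize $\int h_X\om_X^n=\uR V$ and set
\[
\cM_\xi(\psi)=\int\log\frac{\om_\psi^n}{\mu}\,\om_\psi^n-E^\theta(\psi)+E_\xi(\psi).
\]
The first term is $+\infty$ if $\om_\psi^n$ is not absolutely continuous. It is never $-\infty$, because $|\rho|^{-n-1}\mu$ has finite mass and $\log|\rho|\in L^1(\om_\psi^n)$. Adding a constant to $\psi$ does not change $\cM_\xi$.

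\subsection{$C^{1,1}$ geodesics}
Let $\tom$ be a K\"ahler form on $Y$. In this subsection, integrals, curvature and functionals refer to $\tom$. The geodesic $u=(u_t)$ from $0$ to a smooth K\"ahler potential $u_1$ is $C^{1,1}$ \cite{CTW}. Put $w=\dot u_0$, $t=\tau+\bar\tau$ and $\Omega=\tom+dd^cu$. Since $\Omega$ is bounded, semipositive and degenerate, there are a bounded function $a\ge0$ and a bounded $(1,0)$ vector field $W$ tangent to $Y$ such that
\[
\Xi\wedge\Omega^n=\Xi(Z,\bar Z)\,\tom^n\wedge\sqrt{-1}\,d\tau\wedge d\bar\tau,\qquad Z=a\partial_\tau+W,
\]
for every real $(1,1)$ form $\Xi$, regarded as a Hermitian form. With $\om_t=\tom+dd^cu_t$ we have
\begin{equation}\label{aW}
a^2\tom^n=\om_t^n,\qquad\iota_{aW}\tom^n=-n\sqrt{-1}\,\bar\partial(\dot u\,\om_t^{n-1}).
\end{equation}
On functions of $(x,t)$ define
\[
L\zeta=dd^c\zeta(Z,\bar Z)=a^2\ddot\zeta+2a\re W\dot\zeta+dd^c\zeta(W,\bar W).
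\]
This operator is symmetric because $\Omega^n$ is closed, and $Lu=-|W|^2$. For a smooth closed $(1,1)$ form $\vartheta$,
\begin{equation}\label{taylor}
E^\vartheta(u_t)=t\int w\tr\vartheta+\int_0^t(t-s)\int\vartheta(W,\bar W)\,ds .
\end{equation}
Note that $E^{dd^c\eta}(u_t)=\int\eta(a^2-1)$. Also $E(u_1)=\int w$. For invariant data $E_\xi(u_1)=\int w\tilde h$, where $\tilde h$ is the potential of $\xi$ for $\tom$. We need two results of Berman--Berndtsson \cite[Theorem 1.1 and its proof in \S3]{BB}.

(B1) The following function is continuous and convex on $[0,1]$:
\[
\cN(t)=\int a^2\log a^2-\int_0^t(t-s)\int\Ric(W,\bar W)\,ds .
\]
Since $\cN(0)=0$ and $\cN\ge-Ct^2$, it is nonnegative. By continuity and Pinsker's inequality, $t\mapsto a^2$ is continuous in $L^1$ at both endpoints.

(B2) If $\ell$ is continuous and $dd^c\ell-\Ric\ge-C\Omega$ on an open subset of $Y\times(0,1)$, then $L\max(\log a^2,\ell)\ge\Ric(W,\bar W)$ there as distributions.

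\subsection{Complete manifolds of finite volume}
Part (3) below is dual to Yau's $L^q$ Liouville theorem \cite{Ya}; compare Strichartz \cite{St} and Pigola--Valtorta--Veronelli \cite{PVV}.

\begin{lem}\label{complete}
Let $(M,\om)$ be complete with finite volume.
\begin{enumerate}
\item If $b$ is bounded below and $\Delta b\le C$ as distributions, then $\Delta b$ is a finite measure of nonnegative total mass.
\item If $\Delta b\le C-ce^{-b/n}$ with $c>0$, then $b$ is bounded below.
\item For $1<p<\infty$ there are $f_j\in C_c^\infty(M)$ with $f_j\ge0$, $f_j\to\infty$ locally uniformly, and $\|(\Delta f_j)_+\|_{L^p}\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take compactly supported $\chi_j\uparrow1$ with $|\nabla\chi_j|\le1/j$.

(1) Suppose first that $b\le k$. Testing with $\chi_j^2(k-b)$ gives $\nabla b\in L^2$, so $\int\chi_j\Delta b\to0$. Thus the positive measure $C-\Delta b$ has mass $C\operatorname{Vol}(M)$. In general, apply this to $\min(b,k)$, with $C\ge0$. The mass cannot increase in the weak limit $k\to\infty$.

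(2) For large $C'$, the locally bounded function $y=(-b-C')_+$ satisfies $\Delta y\ge y^2$. Testing with $\chi_j^6y$ and using H\"older's inequality gives $\int\chi_j^6y^3\le C\int|\nabla\chi_j|^6\to0$.

(3) Fix a compact set $S$. By scaling, it suffices to show that $0$ lies in the $L^p$ closure of the convex set
\[
\{\Delta f+f':\ 0\le f\in C_c^\infty,\ f\ge1\text{ on }S,\ 0\le f'\in L^p\}.
\]
Otherwise some $g\in L^{p/(p-1)}$ has pairing at least $1$ with every element of this set. Adding arbitrary nonnegative functions to $f'$ and to $f$ shows that $g\ge0$ and $\Delta g\ge0$. Such a $g$ is constant \cite{Ya,PVV}. Then $\int g\Delta f=0$, a contradiction.
\end{proof}

\section{Compactness of the isometry group}

Let $Iso(\om)$ be the group of holomorphic isometries of $(M,\om)$. In this section we prove:

\begin{prop}\label{iso}
Let $\om$ be a complete metric of class $[\om_X]$ with finite energy. Then $Iso(\om)$ extends to a compact subgroup of $Aut(X)$. Every Killing potential $h$ is bounded. If the background data are invariant and $\xi=\nabla^{1,0}h$, then $h_X=h-\xi(\vp)$ is smooth on $Y$.
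\end{prop}

\begin{proof}
As in \cite{Xu}, the volume of a unit ball tends to zero at infinity. So the orbits of $Iso(\om)$ are bounded and the group is compact.

Let $g\in Iso(\om)$ and $\psi=\frac12P(2\vp)+\frac12\rho$. Then $\om_\psi\ge\frac12\om_Y$ on $M$, and $\max(\psi+j,\vp)=\vp$ outside a compact subset of $M$. By Stokes' theorem and plurifine locality,
\[
\int_{\{\psi+j>\vp\}}g^*\om_X^k\wedge(\om_Y/2)^{n-k}\le\int_Mg^*\om_X^k\wedge\om^{n-k}=\int_M\om_X^k\wedge\om^{n-k}=V .
\]
Thus the graph of $g$ has finite volume in $Y\times X$, and $g$ is bimeromorphic by Bishop's extension theorem.

Let $p,q:\Gamma\to X$ be the projections from a resolution of the graph. The currents $p^*\om_\vp$ and $q^*\om_\vp$ agree on a Zariski open set and charge no divisor, by (P1). So they are equal, and $q^*\om_X-p^*\om_X=dd^cf$ with $f$ smooth. On each fibre of $p$, which is compact and connected, $f$ is psh and hence constant. So $q$ is constant on the fibre. By normality $g$ extends holomorphically to $X$, and so does $g^{-1}$. The extensions form a closed subgroup of $Aut(X)$. Restriction to $M$ is a continuous bijective homomorphism of Lie groups, so this subgroup is compact.

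The Killing field $\im\xi$ is complete, so $\xi$ extends to $X$ and lifts to $Y$. The differential of $h_X$ is determined by $\iota_\xi\om_X$, so $h_X$ is smooth on $Y$. Along a flow line of $\re\xi$, the function $h$ is nondecreasing and the derivative of $\vp$ is $h-h_X$. Since $\vp\le0$ for all times, $\min h_X\le h\le\max h_X$.
\end{proof}

\section{Estimates of the volume form}

In this section we turn condition (3) into pointwise estimates. The lower bound is a form of Yau's Schwarz lemma. The upper bound uses an auxiliary Monge--Amp\`ere equation as in Chen--Cheng \cite{CC}, and the bound for $\vp$ follows Di Nezza--Lu \cite{DL}.

\begin{prop}\label{volume}
Let $\om$ be a complete metric of class $[\om_X]$ with finite energy and bounded scalar curvature. Then $\int R\,\om^n\le\uR V$. Equality holds if and only if $F\le-C\psi$ for some $C>0$ and some negative $\psi\in\cE^1$. In that case there are $\psi_*\in\cE^1$ and $N$ such that
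\begin{equation}\label{bounds}
|F|\le-C\psi_*,\qquad\vp\ge\ep\rho-C_\ep\ \text{ for all }\ep>0,\qquad\om^n\ge e^{N\rho}\om_Y^n .
\end{equation}
\end{prop}

A Poincar\'e type metric has $F\le C$, and has finite energy by (P1). So it is admissible.

\begin{proof}
Put $\kappa=\uR V-\int R\,\om^n=\int\Delta F\,\om^n$. For $\psi\le0$ in $\cE^1$ and large $A$, set
\[
Q_\psi=A\big(4\vp-2P(2\vp)-\psi\big)\ge-A\psi .
\]
Then $dd^cQ_\psi\le A(4\om-\om_X-\om_\psi)$. Taking $A\om_X\ge\pm\theta$ and using (P1), we get
\begin{equation}\label{Q}
\Delta(Q_\psi\pm F)\le C_A-A\tr_\om\om_\psi,\qquad\int\Delta Q_\psi\,\om^n=0,
\end{equation}
with $C_A$ independent of $\psi$.

By (\ref{background}), $|\rho|^{-n-2}\mu$ has density in $L\log L$. Solve $\om_v^n=c|\rho|^{-n-2}\mu$ with $v\le0$, and put $\psi_0=\frac12(v-\log(-\rho))\in\cE^1$. Then $\om_{\psi_0}^n\ge ce^{A\psi_0}\mu$ for $A\ge2n+4$. By (P3) and (\ref{Q}), the function $b=F+Q_{\psi_0}$ satisfies $\Delta b\le C-ce^{-b/n}$. Lemma \ref{complete} shows that $b$ is bounded below, and then that $\kappa\ge0$. If $F\le-C\psi$, then $Q_\psi-F\ge0$ for large $A$, and Lemma \ref{complete}(1) gives $\kappa\le0$.

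Now suppose that $\kappa=0$. By (P2) there is $\psi_1\le0$ in $\cE^1$ with $\om_{\psi_1}^n\ge(C_A/A)^n\om^n$ outside a compact set $S$. Then $F-Q_{\psi_1}$ is subharmonic outside $S$. So for large $C$, the function $y=(F-Q_{\psi_1}-C)_+$ is subharmonic on $M$ and vanishes near $S$. Moreover $b-y$ is bounded below and $\Delta(b-y)\le C$. Lemma \ref{complete}(1) gives $\int\Delta y\le\kappa=0$. Thus $y$ is harmonic, and hence zero. We obtain
\[
-Q_{\psi_0}-C\le F\le Q_{\psi_1}+C,
\]
which implies the first bound in (\ref{bounds}).

Let $\ep\le\frac12$. By (P1) and (P2) there is a bounded $v\le0$ with $\om_v^n=ce^{-C\psi_*-N\vp/\ep}\om_Y^n$. Put $v'=\frac12v+\ep\rho-m$. On $\{\vp<v'\}$, for large $m$,
\[
\om^n\le e^{-C\psi_*-N\rho}\om_Y^n\le c^{-1}e^{-Nm/\ep}\om_v^n\le\tfrac12\om_{v'}^n .
\]
By (P3), $\vp\ge v'$. This is the second bound. In particular $\vp-\rho$ is bounded below. So for large $A$, the function $\log(\om^n/\om_Y^n)+A(\vp-\rho)$ satisfies the hypothesis of Lemma \ref{complete}(2). This gives the third bound.
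\end{proof}

\section{Approximation by compactly supported geodesics}

In this section $\xi$ and $T$ are as in section 2.3, and $\om$ is a $T$-invariant admissible metric, not necessarily extremal. Put $h=h_X+\xi(\vp)$, which is bounded by Proposition \ref{iso}. All auxiliary functions are chosen invariant. First we extend a compact piece of $(M,\om)$ to a closed manifold.

\begin{lem}\label{closing}
Let $S\subset M$ be compact.
\begin{enumerate}
\item For every small $c>0$ there is $v\in C^\infty(M)$ with $\om+dd^cv\ge0$ and $c\rho\le v\le0$, such that $v=0$ near $S$ and $v=c(\rho-\vp)$ outside a compact set.
\item There is a K\"ahler form $\tom$ on $Y$, equal to $\om_X+dd^c\tilde\vp$ on $M$, with $\tilde\vp=\vp$ near $S$ and
\[
\tilde\vp\ge\tfrac12\rho-C,\qquad\tom^n\ge e^{N\rho}\om_Y^n,\qquad\int\tom^n\le C .
\]
Here $C$ and $N$ do not depend on $S$.
\item $\int h\,\om^n=\uR V$.
\end{enumerate}
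\end{lem}

\begin{proof}
By (\ref{bounds}), $\rho-\vp\to-\infty$ at infinity. Take $v=c\chi(\rho-\vp)$, where $\chi$ is a cut-off function supported in $\{\rho<\vp\}\setminus S$ and equal to $1$ near infinity.

Let $\tilde\vp$ be the regularized maximum of $\vp+\frac12v$ and $\frac c4\rho-m$, with $m$ large. It equals the first function near $S$ and the second near $Y\setminus M$. At each point $\tom\ge\frac14\om$ or $\tom\ge\frac14\om_X$. So (2) follows from (\ref{background}) and (\ref{bounds}).

Let $\tilde h=h_X+\xi(\tilde\vp)$. The range of $\tilde h$ and the integrals $\int\tom^n$ and $\int\tilde h\,\tom^n$ are the same as for the potential $\frac c4\rho$. So as $S$ exhausts $M$ and $c\to0$, the function $\tilde h$ stays bounded and these integrals tend to $V$ and $\uR V$. The mass of $\tom^n$ outside $S$ tends to zero, and (3) follows.
\end{proof}

The main result of this section is the following.

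\begin{prop}\label{slope}
Let $\psi\in\cE^{1,T}$ satisfy $\psi\le0$ and $\cM_\xi(\psi)<\infty$. Let $w$ be the initial velocity of the geodesic from $\vp$ to $\psi$. Then $w\in L^1(\om^n)$, $\int w\,\om^n=E(\psi)-E(\vp)$, and
\begin{equation}\label{defect}
\mathfrak d:=\cM_\xi(\psi)-\cM_\xi(\vp)+\int w(R-h)\,\om^n\ge0 .
\end{equation}
Moreover, there are forms $\tom_j$ as in Lemma \ref{closing}, for an exhaustion of $M$, and geodesics $u_j$ on $(Y,\tom_j)$ as in section 2.4, such that:
\begin{enumerate}
\item $\cN_j(1)\to\mathfrak d$, and the initial velocities $w_j$ tend to $w$ in $L^1_{loc}(M)$;
\item $u_{j,1}\ge\psi+\frac14\rho-1$;
\item on each compact subset of $M$, $u_{j,1}\le C$ and $w_j\ge\min(w,0)-1$ for large $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $H(\psi)=\int\log(\om_\psi^n/\om^n)\,\om_\psi^n$. The first term of $\cM_\xi$ is $H(\psi)+\int F\om_\psi^n$. Suppose that $\psi_j\to\psi$ in $d_1$ and $\om_{\psi_j}^n\to\om_\psi^n$ in total variation. Then $\int\psi_*\om_{\psi_j}^n\to\int\psi_*\om_\psi^n$. By (\ref{bounds}) and dominated convergence, the same holds for $F$. As $H$ is lower semicontinuous, we get $\cM_\xi(\psi_j)\to\cM_\xi(\psi)$ once $\limsup H(\psi_j)\le H(\psi)$. We make three approximations.

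\emph{Step 1: bounded potentials.} Put $\nu=\om_\psi^n$ and $r=\log(\nu/\om^n)-\psi+\vp\in L^1(\nu)$. Choose a compact exhaustion $S_k$ with $\int_{M\setminus S_k}(k+|r|)\,\nu\le1/k$. Solve
\[
\nu_k:=\om_{\psi_k}^n=e^{\psi_k}m_k,\qquad m_k=1_{S_k}e^{\min(r,k)-\vp}\om^n .
\]
The measures $m_k$ have bounded densities and increase to $e^{-\psi}\nu$. So the $\psi_k$ are bounded and decrease to some $\psi_\infty\ge\psi$ with $\int e^{\psi_\infty-\psi}\nu\le V$. By (P3), $\psi_\infty=\psi$. The densities converge almost everywhere and have the same mass, so $\nu_k\to\nu$ in total variation. Since $\nu_k\ge\nu$ on $S_k\cap\{r<k\}$,
\[
\int\min(r,k)(\nu_k-\nu)=-\int(k-r)_+(\nu_k-\nu)\le\frac1k .
\]
Therefore
\[
H(\psi_k)\le\int(\psi_k-\vp)\nu_k+\int r\,\nu+\frac1k\longrightarrow H(\psi).
\]
So $\cM_\xi(\psi_k)\to\cM_\xi(\psi)$. The initial velocities $w^k$ towards $\psi_k$ decrease to $w$.

\emph{Step 2: compact support.} Fix $k$, and fix $\lambda>0$ with $\psi_k\ge\vp-\lambda$. Take $f_j$ from Lemma \ref{complete}(3) with $p=n+1$, averaged over $T$. Put
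\[
\psi_{k,j}=P\big(\min(\vp-\lambda+f_j,\psi_k)\big),\qquad u=\psi_{k,j}-\vp+\lambda .
\]
Then $0\le u\le f_j$. Take $\tom$ equal to $\om$ near the support of $f_j$. In the envelope of $f_j$, and in the envelope defining the geodesic from $0$ to $u$, each competitor can be replaced by its maximum with $0$. It is then supported in the support of $f_j$. So both envelopes are the same on $(M,\om)$ and on $(Y,\tom)$.

The Monge--Amp\`ere measure of the envelope of $f_j$ is $(\om+dd^cf_j)^n$ restricted to the contact set \cite{To}, where this form is semipositive. By (P4) and the arithmetic-geometric mean inequality,
\[
\om_{\psi_{k,j}}^n\le\nu_k+1_{A_j}\big(1+(\Delta f_j)_+\big)^n\om^n,\qquad A_j=\{f_j\le\psi_k-\vp+\lambda\}.
\]
The sets $A_j$ leave every compact set, and both $\om_{\psi_{k,j}}^n$ and $\nu_k$ have mass $V$. Hence their densities differ by $o(1)$ in $L^{1+1/n}(\om^n)$, and $H(\psi_{k,j})\to H(\psi_k)$.

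Let $S$ be compact, let $v$ be as in Lemma \ref{closing}(1), and let $0<\delta<1$. By (\ref{bounds}), $(1-\delta)(\psi_k-\vp+\lambda)+\delta v$ tends to $-\infty$ at infinity. So it is at most $f_j$ for large $j$. This gives the first inequality in
\begin{equation}\label{lower}
\begin{split}
\psi_{k,j}&\ge(1-\delta)\psi_k+\delta(\vp+v-\lambda),\\
w^{k,j}&\ge(1-\delta)w^k-\delta\lambda\quad\text{on }S,
\end{split}
\end{equation}
where $w^{k,j}$ is the initial velocity towards $\psi_{k,j}$. For the second, take the same convex combination of the geodesic to $\psi_k$ and the subgeodesic $\vp+v-\lambda t$. We also have $\vp-\lambda\le\psi_{k,j}\le\psi_k$ and $-\lambda\le w^{k,j}\le w^k\le\psi_k-\vp$. Letting $j\to\infty$ and then $\delta\to0$, we find that $\psi_{k,j}\to\psi_k$ in $d_1$ and $w^{k,j}\to w^k$ in $L^1(\om^n)$. In particular $\cM_\xi(\psi_{k,j})\to\cM_\xi(\psi_k)$.

\emph{Step 3: smoothing.} The density $\beta=(\tom+dd^cu)^n/\tom^n$ is bounded. Approximate it boundedly, almost everywhere, by smooth positive densities of the same mass. By Yau's theorem and Ko\l odziej's stability theorem \cite{Ko}, the corresponding smooth potentials $u^l$ can be normalized so that $u\le u^l\le u+o(1)$. Their initial velocities then converge uniformly, from above, to the compactly supported function $w^{k,j}+\lambda$. With functionals on the right computed on $(Y,\tom)$, we have
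\[
\cM_\xi(\vp+u)-\cM_\xi(\vp)=\int\beta\log\beta\,\tom^n-E^{\Ric}(u)+E_\xi(u).
\]
Indeed, after cancelling $\int\beta\log\beta$, the two sides have the same first variation among smooth compactly supported potentials. Our $u$ is a uniform limit of such potentials, namely of regularized maxima of $0$ and $u^l-o(1)$.

The formulas of section 2.4 now give $\int w^{k,j}\om^n=E(\psi_{k,j})-E(\vp)$. They also show that the nonnegative numbers $\cN(1)$ attached to $u^l$ converge to
\[
\cM_\xi(\psi_{k,j})-\cM_\xi(\vp)+\int(w^{k,j}+\lambda)(R-h)\,\om^n .
\]
The constant $\lambda$ contributes nothing, by Lemma \ref{closing}(3). Let $j\to\infty$ and then $k\to\infty$, using monotone convergence for $w^k$. This proves the first assertions. For the rest, take a diagonal sequence of the geodesics $u^l_t-\lambda t$, and use (\ref{lower}) with $\delta\le\min(\frac14,\frac1\lambda)$.
\end{proof}

\section{The equality case}

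Let $\om$ now be admissible and extremal, and let $\xi=\nabla^{1,0}R$. By Proposition \ref{iso} we are in the setting of section 5, and $h=R$ by Lemma \ref{closing}(3). So (\ref{defect}) says that $\vp$ minimizes $\cM_\xi$. In this section we prove:

\begin{prop}\label{killing}
Let $\psi\le0$ be a minimizer of $\cM_\xi$. Then the initial velocity $w$ of the geodesic from $\vp$ to $\psi$ agrees almost everywhere with a Killing potential of $\om$.
\end{prop}

\subsection{Regularity of the initial velocity}

\begin{lem}\label{smooth}
The function $w$ agrees almost everywhere with a smooth function on $M$.
\end{lem}

\begin{proof}
Let $f\in C_c^\infty(M)$ be invariant. For small $s$ the metric $\om_s=\om+s\,dd^cf$ is admissible. We have $h_s-R_s=s\,\mathbb Lf+O(s^2)$ with fixed compact support, where $\mathbb L$ is the real part of the Lichnerowicz operator. Let $w_s$ be the initial velocity from $\vp+sf$ to $\psi$. Since $\psi$ is a minimizer, (\ref{defect}) gives
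\[
\int w_s(h_s-R_s)\,\om_s^n\le0 .
\]
By monotonicity of geodesics, $w_s\le(\vp_t-\vp+C|s|)/t$ for each $t$. So $(w_s-w)_+\to0$ in $L^1$. Also $\int w_s\om_s^n=E(\psi)-E(\vp+sf)\to\int w\,\om^n$. Hence $w_s\to w$ in $L^1$. Letting $s\to0$ from both sides gives $\int w\,\mathbb Lf\,\om^n=0$. By averaging over $T$ this holds for all test functions, and elliptic regularity applies.
\end{proof}

\subsection{A local inequality}
Fix a coordinate ball $U\Subset M$, and take the geodesics of Proposition \ref{slope}. Since $\mathfrak d=0$, we can choose $\ep=\ep_j\to0$ with $\cN_j(1)=o(\ep)$. We mostly omit the index $j$; constants without an index are independent of it. On $U$ we have $\tom=\om$. By Lemma \ref{smooth}, Proposition \ref{slope}(3) and convexity in $t$, we also have on $U$
\[
|u_t|\le Ct,\qquad|\dot u_t|\le C\quad(t\le\tfrac12).
\]
Put $\gamma(t)=\frac12(\ep-t)_+^2$. Double integrals are over $Y\times[0,\ep]$, against $\tom^n\,dt$.

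\begin{lem}\label{local}
There is a function $f$ on $U\times[0,\ep]$, obtained by truncating $\log a^2$ below at a level in $[-C,-1]$ and above at a level in $[2,C]$, with the following property. Put $\Phi=fa^2-a^2+1$. For $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$,
\begin{equation}\label{first}
\iint\Big[\eta\Phi+2\gamma'af\re W\eta+\gamma\big((1+f)dd^c\eta-\eta\Ric\big)(W,\bar W)\Big]\le o(\ep^3).
\end{equation}
\end{lem}

\begin{proof}
Choose $A\ge2N$ with $\Ric_{\om_Y}\le A\om_Y$, and $A_j$ with $\Ric_{\tom}\le A_j\tom$. Set
\[
\ell=\max\Big\{\log\frac{\om_Y^n}{\tom^n}+A(\rho-\tilde\vp-u_t)-C-\frac t\ep,\ -A_ju_t-C_j\Big\}.
\]
The first entry tends to $-\infty$ along $Y\setminus M$. So $\ell$ is continuous and satisfies the hypothesis of (B2) on $Y\times(0,1)$. Take $C$ and then $C_j$ large. By Lemma \ref{closing}(2), $\ell\le-2$ at $t=0$, and $-C'\le\ell\le-1$ on $U\times[0,\ep]$. By Proposition \ref{slope}(2),
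\[
\int_{t=1}e^\ell\,\tom^n\le Ce^{-1/\ep}\int e^{-A\psi}\om_Y^n+\ep^2=o(\ep).
\]

Let $\hat f=\max(\log a^2,\ell)$, and define $\widehat\cN$ like $\cN$ with $\hat f$ in place of $\log a^2$. By (B2) it is convex as a distribution. By (B1) it is continuous at the endpoints. We have $\widehat\cN(0)=0$, and $\widehat\cN(1)\le o(\ep)$ because $a^2(\ell-\log a^2)_+\le e^\ell$. Hence $\widehat\cN(t)\le t\,o(\ep)$ for almost every $t$. For $\eta\in C^\infty(Y)$ put
\[
\mathcal T(\eta)=\iint\big[\hat fL(\eta\gamma)-\eta\gamma\Ric(W,\bar W)\big]-\gamma(0)\int w_j\Delta\eta .
\]
Then $\mathcal T(1)=\int_0^\ep\widehat\cN\,dt\le o(\ep^3)$.

We claim that $\mathcal T(\eta)\ge0$ for $\eta\ge0$. Fix $j$, test (B2) with $\eta\gamma\min(t/\delta,1)$, and let $\delta\to0$ through generic values. Differentiating the last factor produces two terms. One is bounded by $C_j\delta^{-1}\int_0^\delta\int|\hat f|$, which tends to zero by (B1). The other is
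\[
-\frac{\gamma(\delta)}\delta\int_{t=\delta}\eta\hat fa^2\le-\frac{\gamma(\delta)}\delta\int_{t=\delta}\eta(a^2-1)\longrightarrow-\gamma(0)\int w_j\Delta\eta,
\]
by (\ref{taylor}). This proves the claim. Applying it to $1-\eta$ gives $\mathcal T(\eta)\le o(\ep^3)$ for $0\le\eta\le1$.

On $U$ let $\ell^+=C-\log\det(g_{i\bar k})\ge2$, where $g_{i\bar k}$ are the coefficients of $\om$. Since $dd^c\ell^+=\Ric$, (B2) gives $Lp\ge0$ for $p=(\log a^2-\ell^+)_+$. The same test function shows that $\iint pL(\eta\gamma)\ge0$. So for $\eta$ supported in $U$, the upper bound for $\mathcal T(\eta)$ persists with $f=\hat f-p$ in place of $\hat f$. Finally (\ref{taylor}) gives
\[
\gamma(0)\int w_j\Delta\eta=\iint\big[\eta(a^2-1)-\gamma\,dd^c\eta(W,\bar W)\big].
\]
Substituting this and expanding $L(\eta\gamma)$ yields (\ref{first}).
\end{proof}

\subsection{Proof of Proposition \ref{killing}}
Green's formula for $Lu=-|W|^2$ reads
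\[
-\iint\eta\gamma|W|^2=\iint uL(\eta\gamma)-\gamma(0)\int\eta w_j .
\]
Since $\iint\eta\gamma\ddot u=\iint\eta u-\gamma(0)\int\eta w_j$, we obtain
\begin{equation}\label{second}
\begin{split}
\iint\eta\gamma(|W|^2+\ddot u)=-\iint u\big[&\eta(a^2-1)+2\gamma'a\re W\eta\\
&+\gamma\,dd^c\eta(W,\bar W)\big].
\end{split}
\end{equation}
The definition of $f$ gives
\begin{equation}\label{elementary}
\Phi\ge(a-1)^2,\quad|af|\le C|a-1|,\quad|af-2(a-1)|\le C(a-1)^2,
\end{equation}
and $\Phi/(a-1)^2\to2$ as $a\to1$.

\emph{Step 1: bounds.} Extending $u$ by $-Ct$ to $t<0$ gives a uniformly bounded $\om$-psh function on $U\times(-1,1)$. By the Chern--Levine--Nirenberg inequality, $\iint|W|^2\le C$ over compact subsets of $U$. For $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$, put
\[
\mathsf A=\ep^{-3}\iint\chi^4(a-1)^2,\qquad\mathsf B=\ep^{-3}\iint\chi^2\gamma(|W|^2+\ddot u).
\]
We have $\gamma'^2=2\gamma$, $\ddot u\ge0$, $|u|\le C\ep$ and $\iint a^2\le C\ep$. Use (\ref{first}) with $\eta=\chi^4$ and (\ref{second}) with $\eta=\chi^2$. The Cauchy--Schwarz inequality gives
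\[
\mathsf A\le C\sqrt{\mathsf A\mathsf B}+C\mathsf B+o(1),\qquad\mathsf B\le C\sqrt{\mathsf A}+C\sqrt{\mathsf B}+C .
\]
So $\mathsf A$ and $\mathsf B$ are bounded, for every $\chi$.

\emph{Step 2: weak limits.} Put $t=\ep s$, and regard all quantities as functions of $(x,s)\in U\times(0,1)$. Dots still denote $t$-derivatives, and convergence is local in $U$. We have
\[
\int_0^\ep\gamma\ddot u\,dt=\ep^2\int_0^1(1-s)(\dot u-w_j)\,ds .
\]
So $\dot u\to w$ and $u/\ep\to sw$, boundedly and in measure. Also $a\to1$ in $L^2$.

As $u\to0$ uniformly, $\om_t^k\wedge\om^{n-k}/\om^n\to1$ weakly for $1\le k\le n$. These densities are at least $a^{2k/n}$, so they converge in $L^1$. Hence the eigenvalues of $\om_t$ tend to $1$ in measure. Each $\om_t^k$ is dominated by its trace, so $\om_t^k\to\om^k$ in $L^1$. We can therefore pass to the limit in (\ref{aW}) and in
\[
\ep^{-1}(a^2-1)\,\om^n=dd^c\Big(\ep^{-1}u\sum_{k=0}^{n-1}\om_t^k\wedge\om^{n-1-k}\Big).
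\]
Write $\nabla w=\nabla^{1,0}w$. With Step 1 and (\ref{elementary}), we get
\[
\frac{2(a-1)}\ep\rightharpoonup s\Delta w,\qquad\frac{af}\ep\rightharpoonup s\Delta w,\qquad(1-s)W\rightharpoonup-(1-s)\nabla w
\]
weakly in $L^2$.

\emph{Step 3: strong convergence.} By Steps 1 and 2, the right side of (\ref{second}), divided by $\ep^3$, tends to
\[
-\frac13\int\big(\eta w\Delta w+w\re\nabla w(\eta)\big)=\frac13\int\eta|\nabla w|^2 .
\]
Evaluating $\Omega\ge0$ on $\partial_\tau-\nabla w$ gives $\ddot u\ge2\re\nabla w(\dot u)-\om_t(\nabla w,\overline{\nabla w})$. Integrating by parts in $x$, we deduce
\[
\liminf\ep^{-3}\iint\eta\gamma\ddot u\ge\frac16\int\eta|\nabla w|^2 .
\]
Thus $\limsup\ep^{-3}\iint\eta\gamma|W|^2\le\frac16\int\eta|\nabla w|^2$, which is the value attained by the weak limit. So $(1-s)W$ converges strongly in $L^2$.

Now divide (\ref{first}) by $\ep^3$ and let $j\to\infty$. The first term has lower limit at least $\frac16\int\eta(\Delta w)^2$, by weak lower semicontinuity. The other terms converge, since $f\to0$ boundedly in measure. Hence
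\[
\int\Big[\eta(\Delta w)^2+2\Delta w\re\nabla w(\eta)+(dd^c\eta-\eta\Ric)(\nabla w,\overline{\nabla w})\Big]\om^n\le0 .
\]
By Bochner's formula and integration by parts, the left side equals $\int\eta|\bar\partial\nabla w|^2\om^n$. As $U$ and $\eta$ are arbitrary, $\nabla^{1,0}w$ is holomorphic. \qed

\section{Uniqueness of admissible extremal metrics}

\subsection{Gauge fixing}
Let $\om$ be admissible and extremal. Let $\mathfrak k$ be the Lie algebra of the fields $\im\nabla^{1,0}h$, with $h$ a Killing potential. By Proposition \ref{iso} it is a subalgebra of the Lie algebra of a compact group. Let $K\subset K^{\mathbb C}\subset Aut_0^D(X)$ be the connected subgroups generated by $\mathfrak k$ and by its complexification. They commute with $T$, because isometries preserve $R$. For $\zeta=\im\nabla^{1,0}h\in\mathfrak k$, let $\sigma_\zeta$ be the time one flow of $\re\nabla^{1,0}h$. The polar decomposition says that $K^{\mathbb C}=K\cdot\{\sigma_\zeta\}$. Moreover
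\begin{equation}\label{flow}
\sigma_{t\zeta}^*\om=\om+dd^c\int_0^th\circ\sigma_{s\zeta}\,ds .
\end{equation}

\begin{lem}\label{proper}
For every $\psi\in\cE^1$, the function $\zeta\mapsto J(\sigma_\zeta^*\om,\om_\psi)$ is proper on $\mathfrak k$.
\end{lem}

\begin{proof}
By (P5) it suffices to treat $J(\sigma_\zeta^*\om_X,\om_X)$ with $\om_X$ invariant under $K$. The potential in (\ref{flow}), for $\om_X$ and $h_X$, is convex in $t$, and $E$ is linear along it. So $t\mapsto J(\sigma_{t\zeta}^*\om_X,\om_X)$ is strictly convex for $\zeta\ne0$, with its minimum at $t=0$. Compactness of the unit sphere of $\mathfrak k$ gives a lower bound $c|\zeta|-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimizer}]
We have seen that $\vp$ is a minimizer. Let $\psi\le0$ be another one. We fix the gauge as in \cite{BB}. By Lemma \ref{proper}, $J(g^*\om,\om_\psi)$ attains its minimum over $g\in K^{\mathbb C}$. Each $g^*\om$ is admissible and extremal, with the same $\xi$ and the same $K^{\mathbb C}$. So we may assume that the minimum is at $\om$.

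The velocity $w$ is a Killing potential by Proposition \ref{killing}, and it is bounded by Proposition \ref{iso}. Differentiating $J$ along (\ref{flow}) with $h=w$ gives $\int w\,\om_\psi^n=\int w\,\om^n$. The measure $\om_\psi^n$ is absolutely continuous, so Proposition \ref{slope} yields
\[
\int(\psi-\vp)\,\om_\psi^n\ge\int w\,\om_\psi^n=\int w\,\om^n=E(\psi)-E(\vp).
\]
This says that $J(\vp,\psi)\le0$. Hence $\om_\psi=\om$. For the original metric, we have shown that $\om_\psi=\sigma_\zeta^*\om$ for some $\zeta\in\mathfrak k$.
\end{proof}

\subsection{The extremal vector field}
It remains to make the extremal vector fields of two metrics equal. On closed manifolds this step is due to Calabi \cite{Ca} and Futaki--Mabuchi \cite{FM}.

\begin{lem}\label{torus}
An admissible extremal metric is invariant under a maximal compact torus of $Aut_0^D(X)$ containing $T$.
\end{lem}

\begin{proof}
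Let $G$ be the identity component of the centralizer of $T$, and let $K'=G\cap Iso(\om)$. For $g\in G$, the metric $g^*\om$ is admissible and extremal with field $\xi$, so it minimizes $\cM_\xi$. By the last proof, $g\in K'\sigma_\zeta$ for some $\zeta$. If $g$ lies in a compact group containing $K'$, then so do all $\sigma_{m\zeta}$ with $m\in\mathbb Z$. Then $\zeta=0$ by Lemma \ref{proper}. So $K'$ is a maximal compact subgroup of $G$, and it contains a conjugate of each compact subgroup of $G$. Apply this to a maximal compact torus of $Aut_0^D(X)$ containing $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Maximal compact tori of a connected Lie group are conjugate. By Lemma \ref{torus}, we may assume that one torus preserves $\om_1$, $\om_2$ and the background data, and contains the tori of both extremal fields $\xi_1,\xi_2$. Let $h$ be the difference of their normalized potentials for $\om_X$. Let $\sigma_t$ be the flow of $\re(\xi_1-\xi_2)$.

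Each $\sigma_t^*\om_1$ minimizes $\cM_{\xi_1}$, and $\cM_{\xi_2}$ is bounded below on these metrics. So
\[
\cM_{\xi_1}-\cM_{\xi_2}=E_{\xi_1}-E_{\xi_2}
\]
is bounded above along $\sigma_t^*\om_1$. It is $d_1$-Lipschitz, so it is also bounded above along $\sigma_t^*\om_X$. There its derivative is the constant $\int h^2\om_X^n$. Hence $h=0$ and $\xi_1=\xi_2$. Now $\om_2$ minimizes $\cM_{\xi_1}$, and Theorem \ref{minimizer} applies.
\end{proof}

\section{Two complete extremal metrics in one class}

In this section we prove Theorem \ref{example}. The surface $X=\mathbb P(6,1,1)$ is toric, and we take the class with moment triangle
\[
\Pi=\{m_1\ge0,\ m_2\ge0,\ 6m_1+m_2\le1\}.
\]
The divisor $D$ corresponds to the slanted edge. The pair is toric, hence log canonical. The other two edges have lattice lengths $1$ and $\frac16$, and $\Pi$ has area $\frac1{12}$. So $\uR=14$. The centroid of $\Pi$ is $(\frac1{18},\frac13)$.

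Put $r_i=|z_i|^2$ on $\mathbb C^2$. Suppose that $r\mapsto m$ is a local diffeomorphism of the closed quadrant, and that the $m_i/r_i$ are smooth and positive. Suppose also that
\[
\mathbf g=\sum dm_i\otimes d\log r_i
\]
is symmetric and positive in the interior. Then $\sum m_i\,d\log r_i=d\phi$ for a smooth $\phi$, and $\om=dd^c\phi$ is a K\"ahler metric on $\mathbb C^2$ with moment map $m$. The metric on the orbit space is a constant multiple of $\mathbf g$. With $H_{ik}=\partial m_i/\partial\log r_k$, Abreu's formula \cite{Ab} reads
\[
R=-\Delta\log\det H=-\sum\frac{\partial^2H_{ik}}{\partial m_i\partial m_k}.
\]
The metric is extremal if $R$ is affine in $m$. If $m$ maps the open quadrant onto the interior of $\Pi$, then $\phi\le\max(0,\frac16\log r_1,\log r_2)+C$ and the volume is $V$. So $\om$ is then of class $[\om_X]$.

\subsection{The first metric}
This is one of Bryant's complete Bochner--K\"ahler metrics \cite{Br}; see also \cite{Ab,AAS}. Put $(a_1,a_2)=(6,1)$, and for $\nu_i\ge0$ let
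\[
r_i=\nu_ie^{a_i(\nu_1+\nu_2)},\qquad m_i=\frac{\nu_i}{1+6\nu_1+\nu_2}.
\]
The map $\nu\mapsto r$ is a diffeomorphism of the quadrant, since $S=\sum r_ie^{-a_iS}$ has a unique smooth solution $S=\nu_1+\nu_2$. One finds
\[
\phi=S,\qquad\mathbf g=\frac1{1+6\nu_1+\nu_2}\sum\frac{d\nu_i^2}{\nu_i}.
\]
This metric is complete. Its potential is bounded below by $-\log(2+S)-C$, so it has finite energy by (P1). Moreover
\[
H_{ik}=m_i\delta_{ik}-(a_i+a_k)m_im_k+m_im_k(36m_1+m_2).
\]
Hence $R=42-432m_1-12m_2$, whose average is $14$. So the metric is admissible and extremal.

\subsection{The second metric}
We use the ambitoric ansatz of Apostolov--Calderbank--Gauduchon \cite{ACG}. Cusps given by double and triple roots in this ansatz were studied on quadrilaterals by Sektnan \cite{Se}. Here two adjacent sides of the quadrilateral are collinear. Half of the edge $\{m_1=0\}$ is the image of the line $\{z_1=0\}$, and the other half lies at infinity. The triple root puts the point where the halves meet at infinite distance.

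For $0\le x<\frac12$ and $0<y\le\infty$, put
\begin{gather*}
q=1-x+y+4xy,\qquad m_1=\frac{xy}q,\qquad m_2=\frac1{2q},\\
A=x(1-2x)^2(1+x),\qquad B=2y^3 .
\end{gather*}
The point $m$ determines $xy$ and $y-x$, and
\[
1-6m_1-m_2=\frac{(1-2x)(1+2y)}{2q}.
\]
So $m$ maps the interior of the domain bijectively onto the interior of $\Pi$. Its Jacobian has absolute value $(x+y)/(2q^3)$. Define $r$ by
\begin{align*}
d\log r_1&=\frac{1+4x}A\,dx+\frac{1-4y}B\,dy,\\
d\log r_2&=\frac{2x(1-x)}A\,dx-\frac{2y(1+y)}B\,dy .
\end{align*}
We have
\begin{align*}
q^2dm_1&=y(1+y)\,dx+x(1-x)\,dy,\\
2q^2dm_2&=(1-4y)\,dx-(1+4x)\,dy .
\end{align*}
It follows that
\[
\mathbf g=\frac{x+y}q\Big(\frac{dx^2}A+\frac{dy^2}B\Big).
\]

\emph{Smoothness.} Use the coordinates $(x,y')\in[0,\frac12)\times[0,\infty)$, with $y'=1/y$. Both $r_1$ and $m_1$ are $x$ times smooth positive functions. Both $r_2$ and $m_2$ are $y'$ times smooth positive functions. The formulas above show that $r$ and $m$ are local diffeomorphisms, also on the boundary. We have $r_2=y'e^{y'}\alpha(x)$ with $\alpha$ positive and increasing. So each level set of $r_2$ is the graph of a bounded function $y'(x)$ on $[0,\frac12)$. Along it $r_1$ is strictly monotone, and runs from $0$ to $\infty$. Thus $r$ is a diffeomorphism onto the closed quadrant. We obtain a K\"ahler metric on $\mathbb C^2$ of class $[\om_X]$.

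\emph{Completeness.} We have $q\le3(1+y)$ and $x+y\ge\max(x(1+y),y)$. Therefore
\[
\mathbf g\ge\frac16\Big(\frac{dx^2}{(1-2x)^2}+\frac{dy^2}{y^2(1+y)}\Big).
\]
A divergent path approaches $x=\frac12$ or $y=0$, so it has infinite length.

\emph{Scalar curvature.} The Jacobian of $m$ and the formula for $\mathbf g$ give $\det H=AB/(4q^4)$. Hence
\begin{align*}
-(x+y)\,q\,R&=q^2(A''+B'')-6q(q_xA'+q_yB')+12(q_x^2A+q_y^2B)\\
&=(x+y)\big(-18+42(x-y)+156xy\big).
\end{align*}
This says that
\[
R=42-324m_1-48m_2 .
\]
So the metric is extremal, and its average scalar curvature is $42-18-16=8$. This proves Theorem \ref{example}. \qed

Near $\{y=0,\ 0<x<\frac12\}$, $m_1$ is comparable to $y$ and $\log r_1\sim-1/(4y^2)$. The Legendre transform of $\phi$ therefore grows like $1/m_1$ and is not integrable on $\Pi$. So the second metric has infinite energy.

\end{document}
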